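\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\BB}{\mathcal B}

\title{A short proof of equitable choosability for\\ planar graphs with given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex of an $n$-vertex graph has a list of $r$ colors. A proper coloring from these lists is \emph{equitable} if every color class has at most $\lceil n/r\rceil$ vertices. Kierstead, Kostochka and Xiang proved that for $r\ge9$ every planar graph with maximum degree at most $r$ has such a coloring. Their theorem also bounds the number of largest classes, and it holds for all graphs whose bipartite subgraphs obey the planar edge bound.

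We give a short, self-contained proof of the theorem in this strongest form. The main simplification is to let the one uncolored vertex change as the coloring is improved. One edge count and one shortest recoloring chain then suffice.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$ for the number of vertices of a graph $G$, and $\Delta(G)$ and $\delta(G)$ for its maximum and minimum degree. A vertex $x$ has neighborhood $N(x)$ and degree $d(x)$. The number of edges between disjoint vertex sets $X$ and $Y$ is $\|X,Y\|$, and $\|x,Y\|$ abbreviates $\|\{x\},Y\|$.

A proper $r$-coloring is \emph{equitable} when its $r$ class sizes are within one of each other. By the Hajnal--Szemer\'edi Theorem~\cite{HS}, such a coloring exists whenever $\Delta(G)<r$. Shorter proofs are due to Kierstead and Kostochka~\cite{KK} and, recently, DeBiasio~\cite{DeB}. The case $\Delta(G)=r$ is the subject of the following conjecture.

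\begin{conjecture}[Chen, Lih and Wu~\cite{CLW}]\label{conj:CLW}
Let $G$ be $r$-colorable with $\Delta(G)\le r$. Unless $r$ is odd and $G$ contains $K_{r,r}$, there is an equitable $r$-coloring of $G$.
\end{conjecture}

For planar graphs this is known when $r\ge8$, through the work of Yap and Zhang~\cite{YZ}, Nakprasit~\cite{N}, and Kostochka, Lin and Xiang~\cite{KLX}.

Now give each vertex $v$ a set $L(v)$ of $r$ colors; we call $L$ an \emph{$r$-list assignment}. An \emph{$L$-coloring} is a proper coloring in which each vertex gets a color from its own list. The graph $G$ is \emph{equitably $r$-choosable} if every $r$-list assignment $L$ admits an $L$-coloring with all classes of size at most $\lceil |G|/r\rceil$.

\begin{conjecture}[Kostochka, Pelsmajer and West~\cite{KPW}]\label{conj:KPW}
If $\Delta(G)<r$, then $G$ is equitably $r$-choosable.
\end{conjecture}

Kierstead and Kostochka~\cite{KK3} verified this for $r\le8$. Kierstead, Kostochka and Xiang~\cite{KKX} showed that when $r\ge9$ and $G$ is planar, even $\Delta(G)\le r$ is enough. Their result is stronger in two further respects. First, it applies to the class $\BB$ of graphs $G$ satisfying
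\begin{equation}\label{eq:B}
\|X,Y\|\le 2|X\cup Y|-4\quad\text{whenever $X,Y\subseteq V(G)$ are disjoint and $|X\cup Y|\ge3$.}
\end{equation}
This class contains all planar graphs, by Euler's Formula. Second, it limits the number of largest classes. Write
\[
|G|=r(s-1)+t\quad\text{with }1\le t\le r,
\]
so that $s=\lceil |G|/r\rceil$. An $L$-coloring is \emph{strongly equitable (SE)} if no class has more than $s$ vertices and at most $t$ classes have exactly $s$. If every $r$-list assignment admits such a coloring, then $G$ is \emph{SE $r$-choosable}.

\begin{thm}[Kierstead, Kostochka and Xiang~\cite{KKX}]\label{thm:main}
Let $r\ge9$. If $G\in\BB$ and $\Delta(G)\le r$, then $G$ is SE $r$-choosable, and in particular equitably $r$-choosable.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}, using no outside results. The only earlier proof we know is that of~\cite{KKX}. There, a vertex $p$ of small degree stays uncolored while a coloring of $G-p$ is improved by taking a vertex $z$ with many ``solo'' neighbors out of its class. Finding a new class for $z$ is the hard part. It requires a study of sinks in an auxiliary digraph, a separate treatment of ``extreme'' colorings, and a second choice of $z$ under a modified weight function.

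We avoid this work by allowing $z$ to \emph{remain uncolored} in place of $p$. All that we ask of the uncolored vertex is that three colors be available to it, and $z$ inherits this property unless an immediate recoloring applies. In addition, we freeze all class sizes at the start and always take $z$ from a class of size less than $s$. As a result, one count produces $z$, and identical lists need no separate treatment.

Several ingredients are borrowed. Shifting vertices along a chain of classes, and the use of solo neighbors, come from the proofs of the Hajnal--Szemer\'edi Theorem in~\cite{HS,KK}. So does the idea of replacing a vertex by one of two nonadjacent solo neighbors; see~\cite[Section~2.1]{survey}. From~\cite{KKX} we take Lemma~\ref{lem:sparse}, the estimate in Lemma~\ref{lem:reach}(b), the use of $K_{3,3}$ to find nonadjacent solo neighbors, and the two small recolorings that end the proof. Lemma~\ref{lem:degree} is a variant of a lemma in that paper, and the count in Lemma~\ref{lem:count} is an integer version of its weighting argument.

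\bigskip
\noindent\textbf{Notation.} We abbreviate $X\cup\{x\}$ to $X+x$ and $X\smallsetminus\{x\}$ to $X-x$. The \emph{class} of a color $\gamma$ in a coloring $f$ is the possibly empty set $f^{-1}(\gamma)$.

\section{Set-up for the proof of Theorem~\ref{thm:main}}

We first record two consequences of \eqref{eq:B}.

\begin{lem}\label{lem:sparse}
If $G\in\BB$, then $K_{3,3}\nsubseteq G$ and $\delta(G)\le6$.
\end{lem}

\begin{proof}
The first claim holds because $9>2\cdot6-4$. For the second, assume $|G|\ge3$ and partition $V(G)$ into $X$ and $Y$ with $\|X,Y\|$ maximum. Since $\|X,Y\|<2|G|$, some vertex has at most three neighbors in the opposite part. By maximality, it has at most three in its own part.
\end{proof}

Fix $r\ge9$. Let $G=(V,E)$ be a counterexample to Theorem~\ref{thm:main} with the fewest vertices, and let $L$ be an $r$-list assignment for which $G$ has no SE $L$-coloring. Then $|G|\ge2$. Write $|G|=r(s-1)+t$ as above. Choose a vertex $p_0$ with $d(p_0)\le6$. By minimality, $G-p_0$ has an SE $L$-coloring $f_0$.

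Call a color \emph{full} if $f_0$ uses it exactly $s$ times, and \emph{light} if $f_0$ uses it fewer times, possibly never. Let $k$ be the number of full colors. If $t\ge2$, then the SE condition for $G-p_0$ says that every color is full or light and that $k\le t-1$. If $t=1$, it says that every color is light. In both cases $k\le t-1\le r-1$. Enlarging one light class by one vertex would therefore give the class sizes of an SE coloring of $G$. Hence
\begin{equation}\label{eq:nowin}
\text{no $L$-coloring of $G$ has the class sizes of $f_0$ with one light class enlarged by one.}
\end{equation}

A \emph{near-coloring} is a pair $(p,f)$, where $p\in V$ and $f$ is an $L$-coloring of $G-p$ that uses each color exactly as often as $f_0$ does. The following notions refer to a given near-coloring $(p,f)$. A vertex $v\in V$ is \emph{movable} to a color $\gamma$ if $\gamma\in L(v)$ and $\gamma$ appears neither on $v$ nor on a neighbor of $v$. A full color is \emph{open} if some vertex of this color is movable to a light color, and \emph{closed} otherwise. Thus every color is light, open or closed.

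A \emph{chain} is a sequence $v_1\gamma_1v_2\gamma_2\dots v_h\gamma_h$, with $h\ge1$ and distinct colors $\gamma_1,\dots,\gamma_h$, such that
\[
v_1=p,\qquad v_i\text{ is movable to }\gamma_i\ \ (1\le i\le h),\qquad f(v_{i+1})=\gamma_i\ \ (1\le i<h).
\]
To \emph{shift} along the chain is to give each $v_i$ the color $\gamma_i$. Every class receives at most one new vertex, and that vertex has no neighbor in the class. So the result is an $L$-coloring of $G$. The class of $\gamma_h$ grows by one, and all other classes keep their sizes.

A color is \emph{reachable} if some chain ends at it. All colors of a chain are reachable, as are all colors to which $p$ is movable. Moreover,
\begin{equation}\label{eq:closure}
\text{if $f(v)$ is reachable and $v$ is movable to $\gamma$, then $\gamma$ is reachable,}
\end{equation}
since a chain ending at $f(v)$ either contains $\gamma$ or can be extended by $v\gamma$. Finally, call $(p,f)$ \emph{flexible} if $p$ is movable to at least three colors.

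\begin{lem}\label{lem:reach}
\textup{(a)} In every near-coloring, all reachable colors are closed.

\textup{(b)} In every flexible near-coloring, at least $r-2$ colors are reachable.
\end{lem}

\begin{proof}
(a) No chain ends at a light color, since shifting along it would contradict \eqref{eq:nowin}. By \eqref{eq:closure}, no chain ends at an open color either.

(b) Let $b$ be the number of reachable colors, and let $B$ be the union of their classes. Then $b\ge3$, and (a) gives $b\le k<r$ and $|B|=bs$. The list of each $y\in B$ contains at least $r-b$ unreachable colors. By \eqref{eq:closure}, each of them appears on a neighbor of $y$. So by \eqref{eq:B},
\[
b(r-b)s\le\|B,V\smallsetminus B\|<2|G|\le2rs.
\]
For $3\le b\le r-3$ we would have $b(r-b)\ge3(r-3)\ge2r$. Thus $b\ge r-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The near-coloring $(p_0,f_0)$ is flexible, because $r-d(p_0)\ge3$. Among all flexible near-colorings, choose $(p,f)$ with as many open colors as possible; if this number is zero, choose $(p_0,f_0)$.

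For this near-coloring, let $\Phi$ be the set of reachable colors and $m$ the number of closed colors. Let $A$, $U$ and $B$ be the sets of vertices whose colors are light, closed and reachable, respectively. By Lemma~\ref{lem:reach}, $B\subseteq U$ and
\[
r-2\le|\Phi|\le m\le k\le r-1.
\]
So one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item No color is open, and $d(p)\le6$. Here we put $W:=\emptyset$.
\item Exactly one color is open, $m=r-2$ and $k=r-1$. Here we fix a vertex $w$ of the open color that is movable to a light color, and put $W:=N(w)$.
\end{enumerate}

\smallskip
For $z\in A$, let $S_z$ be the set of all $y\in B\smallsetminus W$ such that $f(z)\in L(y)$ and $z$ is the only neighbor of $y$ with color $f(z)$. These are the \emph{solo neighbors} of $z$.

Let $y\in S_z$. A \emph{$zy$-exchange} is a near-coloring $(v,g)$, with $v\in\{p,z\}$, in which every color outside $\Phi$ has the same class as in $f$, except that $y$ replaces $z$ in the class of $f(z)$. Every chain ending at $f(y)$ yields a $zy$-exchange $(z,g)$: shift along the chain, uncolor $z$, and recolor $y$ with $f(z)$.

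\begin{lem}\label{lem:exchange}
Let $(v,g)$ be a $zy$-exchange.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A color that is open in $f$ is open in $g$.
\item If some $y'\in S_z-y$ is not adjacent to $y$, then $(v,g)$ is not flexible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume (II). The vertex $w$ keeps its color. The only vertex to acquire a light color is $y$, and $y\notin N(w)$. So $w$ is still movable to a light color.

(b) In $g$, the vertex $y'$ has a color from $\Phi$ and is movable to the light color $f(z)$. Thus $g(y')$ is closed in $f$ but open in $g$. By (a), $g$ has more open colors than $f$, and the claim follows from the choice of $(p,f)$.
\end{proof}

\begin{lem}\label{lem:degree}
If $z\in A$ and $S_z\ne\emptyset$, then $\|z,U+p\|\le m+1$.
\end{lem}

\begin{proof}
Take $y\in S_z$, and let $(z,g)$ be the $zy$-exchange given by a chain ending at $f(y)$. At least $r-m-1$ colors of $L(z)-f(z)$ are light or open in $f$. Each of them has the same class in $g$, and is light or open in $g$ by Lemma~\ref{lem:exchange}(a). By Lemma~\ref{lem:reach}(a), applied to $(z,g)$, the vertex $z$ is movable to none of them. So $z$ has at least $r-m-1$ neighbors outside $U+p$, while $d(z)\le r$.
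\end{proof}

\begin{lem}\label{lem:count}
Some $z\in A$ has $|S_z|\ge r-2$ and, in case \textup{(II)}, is not adjacent to $p$.
\end{lem}

\begin{proof}
Put $q:=r-k$, and for $z\in A$ put $c(z):=\|z,U\|+|S_z|$. The list of each $y\in U$ contains at least $q$ light colors. Since $f(y)$ is closed, each of them appears on a neighbor of $y$. Thus the pair formed by $y$ and such a color contributes at least $1$ to $\sum_{z\in A}c(z)$. If $y\in B\smallsetminus W$, the pair contributes at least $2$: either $y$ has two neighbors of that color, or it is a solo neighbor of the only one. In both (I) and (II) we have $q|W|\le r$. Hence
\[
\sum_{z\in A}c(z)\ge q\bigl(|U|+|B|-|W|\bigr)\ge(m+r-2)qs-r>(m+r-2)(qs-1).
\]
As $|A|=|G|-1-ks\le qs-1$, some $z\in A$ has $c(z)\ge m+r-1$.

This exceeds $d(z)$, so $S_z\ne\emptyset$. Now Lemma~\ref{lem:degree} gives $|S_z|\ge c(z)-(m+1)\ge r-2$. In case (II) we also have $2\|z,U\|\ge c(z)\ge2m+1$. Then $\|z,U\|\ge m+1$, and Lemma~\ref{lem:degree} shows that $zp\notin E$.
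\end{proof}

\subsection*{Finishing the proof of Theorem~\ref{thm:main}}

Take $z$ from Lemma~\ref{lem:count} and put $\lambda:=f(z)$, so that $|S_z|\ge7$. Let $T$ be the set of vertices of $S_z$ that are nonadjacent to some other vertex of $S_z$. Two vertices of $S_z\smallsetminus T$, together with $z$ and three further vertices of $S_z$, would form a $K_{3,3}$. So $|T|\ge6$.

Choose a shortest chain that ends at the color of a vertex of $T$, and call this vertex $y$. Let $(z,g)$ be the resulting $zy$-exchange. No earlier color of the chain appears on $T$. Consequently $g$ agrees with $f$ on $T-y$, and every color of $T$ other than $f(y)$ has the same class in $g$ as in $f$.

We claim that there is a vertex $u\in T-y$ such that
\begin{equation}\label{eq:u}
\text{$f(u)\in L(z)$, and in $g$ the only neighbor of $z$ with color $f(u)$ is $u$.}
\end{equation}
Suppose not. Let each color of $L(z)$ that $g$ uses on $N(z)$ divide one unit equally among the neighbors of $z$ having that color. Every neighbor receives at most $1$, and each of the five or more vertices of $T-y$ receives at most $1/2$. So at most $r-5/2$ colors of $L(z)$ appear on $N(z)$. Then $z$ is movable to at least three colors in $g$, contrary to Lemma~\ref{lem:exchange}(b). This proves the claim.

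\medskip\noindent
\emph{Case 1: $f(u)=f(y)$.} Then $uy\notin E$, so $u$ is movable to $\lambda$ in $g$. Recolor $u$ with $\lambda$ and give $z$ the color $f(u)$. By \eqref{eq:u}, this turns $g$ into an $L$-coloring of $G$. The class of $\lambda$ has grown by one and no other class has changed size, contradicting \eqref{eq:nowin}.

\medskip\noindent
\emph{Case 2: $f(u)\ne f(y)$.} Then the class of $f(u)$ is the same in $f$ and $g$. By \eqref{eq:u}, swapping the colors of $z$ and $u$ in $f$ yields a $zu$-exchange $(p,f')$. In case (I) it is flexible because $d(p)\le6$. In case (II), the only vertex to acquire a new color from $\Phi$ is $z$, and $zp\notin E$. So $p$ remains movable to every color to which it was movable in $f$, and again $(p,f')$ is flexible. Since $u\in T$, this contradicts Lemma~\ref{lem:exchange}(b). \qed

\section{Concluding remarks}

1. The bound $r\ge9$ is needed three times: for $r-6\ge3$, for $3(r-3)\ge2r$, and for $r-2\ge7$. So the argument as it stands does not give a list version of the case $r=8$ of Conjecture~\ref{conj:CLW} for planar graphs.

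\medskip\noindent
2. For $r\ge10$ the same proof works for every graph with maximum degree at most $r$ that embeds in the torus or the Klein bottle. By Euler's Formula, such graphs have minimum degree at most $6$ and satisfy $\|X,Y\|\le2|X\cup Y|$. This is enough for Lemma~\ref{lem:reach}(b), because now $3(r-3)>2r$. The only other use of \eqref{eq:B} was to get $|T|\ge6$. Here $|S_z|\ge8$, so if $|T|\le5$, then $z$ and three vertices of $S_z\smallsetminus T$ have five common neighbors. But $K_{4,5}$ has $20>2\cdot9$ edges.

\medskip\noindent
3. Like the proof in~\cite{KKX}, this one gives a polynomial-time algorithm. Start from $(p_0,f_0)$ instead of an extremal near-coloring. The argument of Section~\ref{sec:proof} constructs either an SE $L$-coloring of $G$ or a flexible near-coloring with more open colors. Once two colors are open, the proof of Lemma~\ref{lem:reach} shows that some chain ends at a light color. Thus each vertex is inserted after at most two improvement steps.

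\end{document}
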